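\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\susp}{\Sigma^{\infty}_+}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition} \newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\title[Mackey Functors Determine Finite $G$-Spectra]{Global Mackey Functors Determine Finite $G$-Spectra and Their Norm Maps}
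\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, after profinite completion, the stable maps between two finite $G$-spectra are exactly the homomorphisms between their homotopy Mackey functors in a single large degree, provided these are evaluated on all finite groups which map to $G$. The same holds multiplicatively: homomorphisms out of algebraic norms and symmetric powers are exactly the stable maps out of the corresponding indexed smash products. It follows that Tambara functor structures on the completed degree zero stable cohomotopy of a finite $G$-complex correspond bijectively to systems of norm multiplications, up to homotopy, on its dual.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $X$ a $G$-spectrum. For each homomorphism $\alpha : K \to G$ of finite groups we have an abelian group
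\begin{align*}
	\upi_0 X (K) = \pi_0^K (\alpha^* X).
\end{align*}
With restrictions along all homomorphisms and transfers along injective ones, these groups form a \emph{global Mackey functor} $\upi_0 X$. This is a purely algebraic object: its operations are indexed by finite bisets. We ask how much of the additive and multiplicative homotopy theory of $X$ it remembers. For Eilenberg MacLane spectra the subgroups of $G$ are enough, and Ullman gave the following answer.

\begin{thm}[\cite{UTamb}, and Section 8 of \cite{USym}]
The homotopy category of Eilenberg MacLane commutative ring $G$-spectra is equivalent to the category of $G$-Tambara functors. The zeroth homotopy $G$-Mackey functor of an indexed smash product of connective spectra is the multiplicative push forward of their zeroth homotopy Mackey functors, which has an explicit presentation by generators and relations.
\end{thm}

For finite spectra the additive question goes back to the generating hypothesis of Freyd~\cite{Freyd}, formulated equivariantly by Bohmann~\cite{Boh}. If only subgroups of $G$ are used, Ma, Shi, Xu and Zhang have shown that the answer is negative.

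\begin{thm}[\cite{MSXZ}]
Let $G$ be nontrivial. The functor sending a finite $G$-spectrum to its $RO(H)$-graded homotopy groups for all $H \subseteq G$, with all stable operations, is neither faithful nor full. It takes isomorphic values on some inequivalent finite $G$-spectra.
\end{thm}

We prove that the global Mackey functor in one degree recovers all stable maps, up to completion. Let $\rho$ be the regular representation of $G$ and put $\upi_{n\rho} X = \upi_0 (S^{-n\rho} \wedge X)$. For finite $G$-spectra $X$ and $Y$, and all $n$ beyond a bound depending only on $X$, we obtain
\begin{align}\label{eq:introadd}
	[X, Y]^G \otimes \Zh \cong \Hom (\upi_{n\rho} X, \upi_{n\rho} Y).
\end{align}
This is Corollary~\ref{cor:embed}. The completion is unavoidable, since $\upi_{n\rho} X$ has finite values. It follows that, at each prime, finite $G$-spectra are distinguished up to equivalence by a single Mackey functor (Corollary~\ref{cor:classify}).

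Our main result, Theorem~\ref{thm:main}, is a multiplicative statement of which~\eqref{eq:introadd} is the linear case. Ullman's presentations of the norm $N_H^G$ and the symmetric power $Sym_n$ make sense for global Mackey functors. Suppose that $X$ is a finite $H$-spectrum, respectively $G$-spectrum, whose dual is a retract of a suspension spectrum. Then the theorem gives
\begin{align*}
	[N_H^G X, Y]^G \otimes \Zh &\cong \Hom (N_H^G \upi_0 X, \upi_0 Y \otimes \Zh), \\
	[X^{\wedge n}, Y]^{G \times \Sigma_n} \otimes \Zh &\cong \Hom (Sym_n \upi_0 X, \upi_0 Y \otimes \Zh).
\end{align*}
This is so even though $X$ need not be connective, and the algebraic constructions need not compute $\upi_0$ of the topological ones. In Theorem~\ref{thm:tambara} we deduce a counterpart of Ullman's equivalence: Tambara functor structures on $\upi_0 X \otimes \Zh$ correspond bijectively to systems of norm multiplications on $X$ in the completed homotopy category, and likewise for maps. In the metastable range the norms determine which stable maps come from maps of spaces (Corollary~\ref{cor:metastable}).

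The proof has three steps. After giving definitions in Section~\ref{sec:mackey}, we show in Section~\ref{sec:free} that every algebraic map preserves one particular summand of the tom Dieck splitting. In Section~\ref{sec:approx} we approximate $G$-spaces with finite homotopy groups by classifying spaces of finite groups over $G$. This allows us, in Section~\ref{sec:operations}, to extend an algebraic map to infinite loop spaces and evaluate it on a universal example. Sections~\ref{sec:main} and~\ref{sec:tambara} draw the conclusions.

The closest precedent for~\eqref{eq:introadd} is the Segal conjecture, in the form which describes stable maps between classifying spaces of finite groups by bisets (\cite{Car}, \cite{LMM}); we do not use it. Section~\ref{sec:approx} is a variant, for finite groups, of the Kan--Thurston theorem (\cite{KT}, \cite{BDH}; see~\cite{Leary} for an equivariant form), and follows the idea of using acyclic groups as cones. The passage from groups to infinite loop spaces is modeled on Quillen's construction of operations in algebraic $K$-theory (see~\cite{Hiller}). Global Mackey functors over the trivial group are the inflation functors of~\cite{Webb}; for their role in topology see~\cite{Sch} and~\cite{Lenz}.

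All equivariant spectra are indexed on complete universes, and maps between them are taken in the homotopy category. \emph{Finite} means compact, $DX$ is the dual of $X$, and $S$ is the sphere. A $G$-spectrum has \emph{finite type} if it is bounded below and all its groups $\pi_i^H$ are finitely generated. It is \emph{spacelike}, a term due to Kuhn, if it is a retract of a suspension spectrum. Equivalently, the counit $\epsilon : \susp \Omega^{\infty} Z \to Z$ has a section. A $G$-space or $G$-spectrum is \emph{tame} if the homotopy groups of all its fixed points are finite in positive degrees.

\section{Global Mackey Functors and Their Push Forwards}\label{sec:mackey}

In this section we define the map which compares topology with algebra. Groupoids are finite unless we say otherwise, their pullbacks are homotopy pullbacks, and their diagrams commute up to specified isomorphisms. A \emph{covering} is a faithful functor. Thus coverings of $BG$ are the same as finite $G$-sets.

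\begin{definition}
Let $U$ be a groupoid. Let $Span(U)$ be the category whose objects are the groupoids $\cG \to U$ over $U$, and whose morphisms are the isomorphism classes of spans $\cG \xleftarrow{g} E \xrightarrow{f} \cH$ over $U$ in which $f$ is a covering. Composition is by pullback, and disjoint union is a biproduct. A \emph{global Mackey functor over $U$} is a product preserving functor from $Span(U)$ to abelian groups. We write its value on the above span as $t_f r_g$.
\end{definition}

Let $p : U \to V$ be a covering. For $W \to V$ we write $p_W : U_W \to W$ for the pullback of $p$. The functor $W \mapsto U_W$ has a right adjoint $p_{\star}$. The fiber of $p_{\star} \cG$ over $v \in V$ is the product of the fibers $\cG_u$ for $u \in p^{-1}(v)$. Since $p_{\star}$ preserves pullbacks and coverings, it gives a functor $Span(U) \to Span(V)$. A covering $f : E \to U_W$ determines an \emph{exponential diagram} as below, in which $D = (p_W)_{\star} E$ and $e$ is the counit.
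\begin{align}\label{eq:exp}
\xymatrix{
 U_D \ar[d]_-{e} \ar[rr]^-{p_D} && D \ar[d]^-{q} \\
 E \ar[r]_-{f} & U_W \ar[r]_-{p_W} & W }
\end{align}

\begin{definition}\label{def:pmap}
Let $\uM$ and $\uN$ be global Mackey functors over $U$ and $V$. A \emph{$p$-map} from $\uM$ to $\uN$ is a family of functions $n_W : \uM (U_W) \to \uN (W)$, for $W \to V$, which commute with restrictions in $W$ and satisfy the distributive law $n_W t_f = t_q n_D r_e$ for every diagram~\eqref{eq:exp}.
\end{definition}

The \emph{multiplicative push forward} $p_{\star} \uM$ is defined as in Section 8 of~\cite{USym}, with groupoids in place of $G$-sets. Its value on $\cH$ is generated by the pairs $(W \to \cH, y)$, where $W \to \cH$ is a covering and $y \in \uM (U_W)$. The relations are invariance under isomorphism, additivity in $W$, and
\begin{align*}
	(W \to \cH, t_f x) = (D \to \cH, r_e x).
\end{align*}
Transfers act by composition and restrictions by pullback. A $p$-map gives a homomorphism $p_{\star} \uM \to \uN$, which sends $(W \to \cH, y)$ to the transfer of $n_W (y)$. This identifies $\Hom (p_{\star} \uM, \uN)$ with the set of $p$-maps. We shall mostly use another description.

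\begin{lem}\label{lem:external}
The $p$-maps from $\uM$ to $\uN$ correspond bijectively to the natural transformations $\Theta : \uM \to \uN \circ p_{\star}$ of set valued functors on $Span(U)$.
\end{lem}
\begin{proof}
Let $e$ and $\eta$ be the counit and unit of the adjunction defining $p_{\star}$. The formulas $\Theta_{\cG} = n_{p_{\star} \cG} r_e$ and $n_W = r_{\eta} \Theta_{U_W}$ give a bijection between families of the two kinds which commute with restrictions. In~\eqref{eq:exp}, the map $q$ is the pullback of $p_{\star} f$ along $\eta$. Hence the distributive law holds if $\Theta$ commutes with transfers. Conversely, let $f : E \to \cG$ be a covering and take $W = p_{\star} \cG$. The exponential diagram of $E \times_{\cG} U_W \to U_W$ has $q = p_{\star} f$, so the distributive law gives $\Theta t_f = t_{p_{\star} f} \Theta$.
\end{proof}

We now turn to topology. For $U \simeq \coprod_i BG_i$, a \emph{$U$-spectrum} is a family of $G_i$-spectra, and a \emph{$U$-space} is a family of $G_i$-spaces. There are symmetric monoidal functors $\alpha^*$ for all functors $\alpha$ of groupoids, and $p_{\otimes}$ for all coverings $p$. The latter are smash products of the norms of~\cite{HHR}. They preserve finite spectra and filtered colimits, respect composition, commute with arbitrary base change, and distribute over indexed wedges; see Section 9 of~\cite{BH}. A $U$-spectrum $X$ gives a global Mackey functor
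\begin{align*}
	\upi_0 X (\cG \xrightarrow{\alpha} U) = [S, \alpha^* X]^{\cG}.
\end{align*}
By base change and distributivity, the functions $x \mapsto (p_W)_{\otimes} x$ form a $p$-map from $\upi_0 X$ to $\upi_0 (p_{\otimes} X)$, just as in Section 8 of~\cite{USym}. We denote the corresponding natural transformation by $\nu$. Let $Y$ be a $V$-spectrum and let $\Lambda$ be $\ZZ$ or $\Zh$. Our comparison map is
\begin{align*}
	\Gamma : [p_{\otimes} X, Y]^V \otimes \Lambda &\to \Hom (p_{\star} \upi_0 X, \upi_0 Y \otimes \Lambda) \\
	u &\mapsto u_* \circ \nu.
\end{align*}

\section{Free Classes}\label{sec:free}

In this section we single out a summand of $\upi_0 X (\cG)$ which is preserved by every $p$-map.

A groupoid $\cG$ over $U$ has a \emph{classifying $U$-space} $B_U \cG$. For $U = BG$ we write it as $B_G \cG$. Its $H$-fixed points form the classifying space of the groupoid of lifts of $BH \to BG$ to $\cG$. In other words, $B_G \cG$ is the cofree $G$-space on the fiber of $\cG \to BG$. We note the following consequences.
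\begin{enumerate}[(i)]
\item Maps $B_U \cA \to B_U \cG$ correspond to functors $\cA \to \cG$ over $U$, and $B_U$ preserves products and disjoint unions.
\item If $\cA$ lies over $BH$, with $H \subseteq G$, then $B_G \cA \simeq G \times_H B_H \cA$.
\item A covering $f$ induces a finite equivariant covering of classifying spaces. On suspension spectra it therefore gives a transfer $f^!$ as well as a map $f_*$.
\item The space $B_V (p_{\star} \cG)$ is coinduced from $B_U \cG$, so that
\begin{align*}
	p_{\otimes} \susp B_U \cG \cong \susp B_V (p_{\star} \cG).
\end{align*}
\end{enumerate}
An indexed smash product of Pontryagin--Thom collapse maps is the collapse map of the indexed product of the embeddings. So the norm of the transfer of a covering is the transfer of the coinduced covering. In particular, $p_{\otimes}$ takes $f_*$ to $(p_{\star} f)_*$ and $f^!$ to $(p_{\star} f)^!$.

For a $U$-spectrum $X$ put
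\begin{align*}
	X[\cA] = [S, X \wedge \susp B_U \cA]^U.
\end{align*}
Let $\alpha : \cG \to U$, and let $C \to \cA \times_U \cG$ be a covering. Pull back $B_{\cG} C$ along the canonical map $\alpha^* B_U \cA \to B_{\cG} (\cA \times_U \cG)$. The result is a finite equivariant covering of $\alpha^* B_U \cA$. Its transfer, followed by the projection to a point, is a map $\chi_C : \alpha^* \susp B_U \cA \to S$. We define
\begin{align*}
	j_C : X[\cA] &\to \upi_0 X (\cG) \\
	x &\mapsto (1 \wedge \chi_C) \circ \alpha^* x.
\end{align*}
When $C$ is the diagonal of $\cG$ we write $j : X[\cG] \to \upi_0 X (\cG)$ for this map, and call the elements of its image \emph{free classes}.

\begin{lem}\label{lem:j}
For every covering $f$ over $U$ we have $t_f j = j f_*$ and $r_f j = j f^!$. For $x \in X[\cG]$ we have $\nu (jx) = j (p_{\otimes} x)$.
\end{lem}
\begin{proof}
Transfers commute with pullback of coverings and with restriction along group homomorphisms. Hence $j_C f_*$ and $r_f j_C$ are obtained by pulling $C$ back along $f \times 1$ and $1 \times f$ respectively, for any functor $f$. Transfers also commute with composition of coverings and with induction. Hence, when $f$ is a covering, $j_C f^!$ and $t_f j_C$ are obtained by composing $C$ with $f \times 1$ and $1 \times f$. In each of the first two identities, both sides are therefore given by the graph of $f$. The third holds because the norm of a transfer is the transfer of the coinduced covering, and $p_{\star}$ preserves diagonals.
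\end{proof}

Let $c\cG$ be the groupoid over $U$ whose fiber over $u$ is the groupoid of connected coverings of $\cG_u$. An object of this fiber is specified by a subgroup of an automorphism group in $\cG_u$. Separating off the trivial subgroups, we obtain
\begin{align*}
	c\cG \simeq \cG \amalg c'\cG.
\end{align*}
There is a tautological covering $C \to c\cG \times_U \cG$, and we write $J = j_C$. On the summand $X[\cG]$ this map is $j$. A covering $f : \cG \to \cH$ induces $c(f) : c\cG \to c\cH$ by composition, and the rules in the last proof give $t_f J = J c(f)_*$.

\begin{lem}\label{lem:split}
The map $J : X[c\cG] \to \upi_0 X (\cG)$ is an isomorphism. In particular, $j$ is injective, and every element of $\upi_0 X (\cG)$ is the image of a free class under a morphism of $Span(U)$.
\end{lem}
\begin{proof}
The first statement is the tom Dieck splitting relative to a normal subgroup (Sections V.10 and V.11 of~\cite{LMS}, and~\cite{Lewis}), as we briefly recall. The Wirthm\"uller isomorphism reduces us to a surjection $K \to G$, with kernel $N$. Then $\pi_0^K (\alpha^* X) = \pi_0^G (X \wedge (S_K)^N)$, where $S_K$ is the $K$-sphere. The components of $c\cG$ are the $B(W_K L)$, for $L$ running through the $K$-conjugacy classes of subgroups of $N$. Order these classes by size, and filter $S_K$ by families, according to the intersections of isotropy groups with $N$. The part of $J$ indexed by $L$ factors through the corresponding stage of the filtration. Its projection to the filtration quotient is induced from the Adams isomorphism for the normal subgroup $W_N L$ of $W_K L$.

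For the last statement, let $c\cG \xleftarrow{g} C \xrightarrow{f} \cG$ be the two projections. Then $f$ is a covering, and $J = t_f r_g j$ by the rules in the proof of Lemma~\ref{lem:j}.
\end{proof}

To recognize free classes algebraically we need a supply of cones.

\begin{lem}\label{lem:cone}
For every groupoid $\cG$ over $U$ there are coverings
\begin{align*}
	\cG \xrightarrow{\iota} \cK_0 \to \cK_1 \to \cK_2 \to \cdots
\end{align*}
over $U$, and a section $\sigma : U \to \cK_0$, such that all fixed point spaces of the telescope of the $B_U \cK_m$ are acyclic.
\end{lem}
\begin{proof}
We may take $U = BG$. Choose a faithful functor from the fiber of $\cG$ to $BA_0$, for some finite group $A_0$. Let $A_{m+1}$ be the symmetric group on the set $A_m \times A_m$, and embed $A_m$ by translation on the first factor. The actions of $A_m$ on the first factor, on the second factor and on both factors are all free, and hence conjugate in $A_{m+1}$. The union of the $A_m$ is thus a mitotic group, and such groups are acyclic by Theorem 4.2 of~\cite{BDH}.

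Let $\cK_m = B(A_m \wr G)$ be the push forward of $BA_m$ along $\ast \to BG$. Adjunction gives the covering $\iota$, and the base point gives $\sigma$. Finally, $(B_G \cK_m)^H$ is a product of $|G/H|$ copies of $BA_m$.
\end{proof}

We also write $\iota$ and $\sigma$ for the composites into any $\cK_m$.

\begin{prop}\label{prop:free}
Let $\Theta$ be a $p$-map from $\upi_0 X$ to $\upi_0 Y \otimes \Lambda$. For every $x \in X[\cG]$ there is a unique $\theta (x) \in Y[p_{\star} \cG] \otimes \Lambda$ such that $\Theta (jx) = j \theta (x)$.
\end{prop}
\begin{proof}
Consider the two coverings
\begin{align*}
	(1, \sigma \alpha), \; (1, \iota) : \cG \to \cG \times_U \cK_m.
\end{align*}
Both are sections of the projection, and the projection induces an isomorphism $\colim_m X[\cG \times_U \cK_m] \cong X[\cG]$. Fix $m$ so large that the two images of $x$ agree. By Lemma~\ref{lem:j}, the two transfers of $jx$ agree.

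Put $\cH = p_{\star} \cG$ and $\cK = p_{\star} \cK_m$, and let $a, b : \cH \to \cH \times_V \cK$ be obtained by applying $p_{\star}$ to our two coverings. The first coordinate of each is the identity. The second coordinate of $a$ factors through $V$, while that of $b$ is faithful. Write
\begin{align*}
	\Theta (jx) = J (y, y'), \qquad y \in Y[\cH] \otimes \Lambda, \quad y' \in Y[c'\cH] \otimes \Lambda.
\end{align*}
Naturality gives $t_a \Theta (jx) = t_b \Theta (jx)$, so $c(a)_* (y,y') = c(b)_* (y,y')$.

Let $D$ be the union of those components of $c(\cH \times_V \cK)$ for which the defining subgroup is nontrivial but has trivial image in the fiber of $\cK$. The image of $c(b)$ misses $D$, and the preimage of $D$ under $c(a)$ is $c'\cH$. Projecting to $Y[D] \otimes \Lambda$, we find $c(a)_* y' = 0$. But $c(a) : c'\cH \to D$ has a retraction over $V$, given by composing a covering of $\cH_v \times \cK_v$ with the projection to $\cH_v$. Hence $y' = 0$, and we take $\theta (x) = y$. It is unique because $j$ is injective.
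\end{proof}

\section{Approximating Spaces by Finite Groupoids}\label{sec:approx}

In this section we prove the form of the Kan--Thurston theorem that we need. A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite. A $G$-space $P$ is $\pi$-finite if all the $P^H$ are.

\begin{definition}
A \emph{model over $P$} is a groupoid $\cG$ over $BG$ with a $G$-map $\phi : B_G \cG \to P$. An \emph{enlargement} of it is a model $(\cG', \phi')$ with a covering $i : \cG \to \cG'$ over $BG$ and a homotopy $\phi' \circ B_G i \simeq \phi$.
\end{definition}

We shall glue models together using the following facts about a finitely generated virtually free group $\Pi$ and its profinite completion $\widehat{\Pi}$.
\begin{enumerate}[(a)]
\item The group $\Pi$ is residually finite and good: $H^* (\widehat{\Pi}; A) \cong H^* (\Pi; A)$ for all finite modules $A$ (Section I.2.6 of~\cite{Serre}). By M.~Hall's theorem, the closure in $\widehat{\Pi}$ of a finitely generated subgroup is its profinite completion.
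\item Every finite subgroup of $\widehat{\Pi}$ is conjugate to a subgroup of $\Pi$ (Theorem 3.10 of~\cite{ZM}).
\item Finite subgroups of $\Pi$ which are conjugate in $\widehat{\Pi}$ are conjugate in $\Pi$ (\cite{CZ}).
\item The normalizer in $\Pi$ of a finite subgroup is dense in its normalizer in $\widehat{\Pi}$ (\cite{RZ}).
\end{enumerate}
We also recall that $\Pi$ has finitely many conjugacy classes of finite subgroups. Their normalizers are finitely generated, since they act properly and cocompactly on fixed subtrees of the Bass--Serre tree.

Goodness implies that for every $\pi$-finite space $T$ we have
\begin{align}\label{eq:good}
	\colim_N \Map (B(\Pi / N), T) \simeq \Map (B\Pi, T),
\end{align}
where $N$ runs through the normal subgroups of finite index. Indeed, this is clear when $T$ is a $1$-type, and goodness gives the inductive step up the Postnikov tower.

\begin{lem}\label{lem:glue}
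Let $\cG \leftarrow \cA \to \cH$ be coverings over $BG$, and let $D$ be the homotopy pushout of their classifying $G$-spaces. Let $D \to P$ be a map to a $\pi$-finite $G$-space. Then there are coverings $\cG \to \cG' \leftarrow \cH$ over $BG$, agreeing on $\cA$, such that $D \to P$ factors up to homotopy through the induced map $D \to B_G \cG'$.
\end{lem}
\begin{proof}
The given diagram is a finite graph of finite groups. Treating its components separately, we may assume that its homotopy pushout is $B\Pi$, with $\Pi$ finitely generated and virtually free. By the induction adjunction we may replace $G$ by the image of $\Pi$. So assume that $\Pi \to G$ is surjective, with kernel $\Pi_0$.

For $H \subseteq G$, let $S_H (\Pi)$ be the set of homomorphisms $H \to \Pi$ lifting the inclusion. Each of these has a contractible fixed set in the Bass--Serre tree. Therefore $D^H$ is the homotopy orbit space $S_H (\Pi)_{h\Pi_0}$. For $N \subseteq \Pi_0$, torsion free and normal of finite index in $\Pi$, put $\cG_N = B(\Pi / N)$. The functors from $\cG$ and $\cH$ to $\cG_N$ are faithful, and
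\begin{align*}
	(B_G \cG_N)^H \simeq S_H (\Pi / N)_{h (\Pi_0 / N)}.
\end{align*}

We compare the action of $\Pi_0$ on $S_H (\Pi)$ with that of $\widehat{\Pi}_0$ on $S_H (\widehat{\Pi})$. Since $\widehat{\Pi} = \Pi \cdot \widehat{\Pi}_0$, fact (b) shows that every orbit of the second action meets $S_H (\Pi)$. Suppose that $\gamma \in \widehat{\Pi}_0$ conjugates $s$ to $s'$, where $s, s' \in S_H (\Pi)$. By (c) and (d), $\gamma$ is a limit of elements of $\Pi$ which conjugate $s(H)$ to $s'(H)$. As $\widehat{\Pi}_0$ is open, we may take these in $\Pi_0$, and then they conjugate $s$ to $s'$. Thus the two actions have the same finite set of orbits, and the stabilizers $C_i$ of the first are dense in those of the second. Each $C_i$ is finitely generated and virtually free, so by (a) its closure is $\widehat{C}_i$.

The system of finite sets $S_H (\Pi / N)$ is pro-isomorphic to the system of images of its limit $S_H (\widehat{\Pi})$. Hence the system $(B_G \cG_N)^H$ is pro-equivalent to $\coprod_i B(C_i / (C_i \cap N))$. Applying~\eqref{eq:good} to the $C_i$, we obtain
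\begin{align*}
	\colim_N \Map ((B_G \cG_N)^H, T) \simeq \Map (D^H, T)
\end{align*}
for all $\pi$-finite $T$. By Elmendorf's theorem, $\Map_G (D, P)$ is the totalization of a cosimplicial space whose terms are finite products of spaces $\Map (D^H, P^{H'})$, and similarly for $B_G \cG_N$. These spaces are uniformly truncated, so the totalization commutes with the filtered colimit. Hence $D \to P$ factors through some $B_G \cG_N$.
\end{proof}

\begin{thm}\label{thm:approx}
Every model over a $\pi$-finite $G$-space $P$ is the first term of a sequence of enlargements $\cG_0 \to \cG_1 \to \cdots$ such that the map from the telescope of the $\susp B_G \cG_n$ to $\susp P$ is an equivalence of $G$-spectra.
\end{thm}
\begin{proof}
We prove two statements by a joint induction on $n \geq 0$. Each is asserted for all finite groups $G$ and all $\pi$-finite $G$-spaces $P$.
\begin{enumerate}
\item[$(S_n)$] There is a model such that $H_i ((B_G \cG)^G) \to H_i (P^G)$ is surjective for $i \leq n$.
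\item[$(K_n)$] Every model has an enlargement with the following property. For all $H \subseteq G$ and $x \in P^H$, let $F \to F'$ be the induced map of homotopy fibers over $x$. Then $(F')^H$ is nonempty, and $\widetilde{H}_i (F^H) \to \widetilde{H}_i ((F')^H)$ is zero for $0 \leq i \leq n$.
\end{enumerate}
For $(S_0)$, take one copy of $BG$ for each component of $P^G$.

We show that $(S_n)$ implies $(K_n)$. There are finitely many choices for $H$ and the component of $x$. Since enlargements may be composed, it suffices to treat one choice. The fiber $F$ of $\phi : B_G \cG \to P$ over $x$ is a $\pi$-finite $H$-space. By $(S_n)$ there is a model $\psi : B_H \cA \to F$ which is surjective on the homology of $H$-fixed points through degree $n$. The map $\psi$ amounts to a functor $f : \cA \to \cG$ over $BG$, together with a homotopy from $\phi \circ B_G f$ to the composite
\begin{align*}
	B_G \cA \to G/H \xrightarrow{x} P.
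\end{align*}
Apply Lemma~\ref{lem:cone} to $\cA$ over $BG$, and consider the coverings
\begin{align*}
	\cG \times_{BG} \cK_m \xleftarrow{(f, \iota)} \cA \longrightarrow BH \times_{BG} \cK_m.
\end{align*}
Map the classifying space of the left term to $P$ through $\phi$, and that of the right term through $x : G/H \to P$. Our homotopy gives a map from the homotopy pushout to $P$, which by Lemma~\ref{lem:glue} factors through a model $\cG'$. The section $\sigma$ makes $\cG'$ an enlargement of $\cG$. Put $T_m = (B_G \cK_m)^H$. On fibers over $x$ we obtain the homotopy commutative square below.
\begin{align*}
\xymatrix{
 (B_H \cA)^H \ar[d]_-{(\psi, \iota)} \ar[r]^-{\iota} & T_m \ar[d] \\
 F^H \times T_m \ar[r] & (F')^H }
\end{align*}
Let $z \in \widetilde{H}_i (F^H)$ with $i \leq n$, and write $z = \psi_* w$. Then $w$ is a reduced class. The telescope of the $T_m$ is acyclic, so for large $m$ we have $\iota_* w = 0$ and $(\psi, \iota)_* w = (1, \sigma)_* z$. For such $m$ the class $z$ dies in $(F')^H$. The homology groups of $F^H$ are finitely generated, so one value of $m$ works for all $z$. This proves $(K_n)$.

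Next we show that $(K_n)$ implies $(S_{n+1})$. Apply $(K_n)$ repeatedly, starting with the empty model. On $G$-fixed points, the map from the telescope to $P$ has nonempty fibers with $\widetilde{H}_i = 0$ for $i \leq n$. By the Serre spectral sequence it is surjective on homology through degree $n+1$. The homology groups of $P^G$ are finitely generated, so the same is true at a finite stage.

Finally, apply $(K_0), (K_1), \ldots$ in turn to the given model. On each fixed point space, the map from the telescope to $P$ has acyclic fibers. The map of suspension spectra is therefore an equivalence on all geometric fixed points.
\end{proof}

The theorem extends to $U$-spaces, one component of $U$ at a time.

\section{Operations on Free Classes}\label{sec:operations}

In this section we classify the functions $\theta$ which can arise in Proposition~\ref{prop:free}. Fix a covering $p : U \to V$ with $V$ connected and $U$ nonempty, a finite spacelike $U$-spectrum $Z$, and a $V$-spectrum $Y$ of finite type. Let $\Lambda = \Zh$; if $Z$ is tame we also allow $\Lambda = \ZZ$. For a $U$-spectrum $E$ put
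\begin{align*}
	F(E) = [Z, E]^U, \qquad h(E) = [S, Y \wedge p_{\otimes} E]^V \otimes \Lambda.
\end{align*}
Both are functors on the homotopy category, and both preserve filtered homotopy colimits, but $h$ is not additive in general. For a $U$-space $P$ we write $F(P)$ and $h(P)$ for their values on $\susp P$, and we abbreviate $B_U$ to $B$.

\begin{definition}
An \emph{operation} is a family of functions
\begin{align*}
	\theta : F(B\cG) \to h(B\cG),
\end{align*}
for the groupoids $\cG$ over $U$, which is natural for the maps $f_*$ and $f^!$ whenever $f$ is a covering.
\end{definition}

Each $u \in h(Z)$ gives an operation $\theta^u (x) = h(x)(u)$. We enlarge the domain of an arbitrary operation until Yoneda's argument applies.

\begin{lem}\label{lem:extend}
Every operation extends uniquely to a family $\theta : F(P) \to h(P)$ which is natural for all maps of tame $U$-spaces.
\end{lem}
\begin{proof}
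The spectrum $p_{\otimes} \susp P$ is the suspension spectrum of a $V$-space whose fixed point spaces are products of fixed point spaces of $P$. Since $Y$ is bounded below, there is an $N \geq 1$ such that $h$ inverts the Postnikov section $P \to \tau_{\leq N} P$ for all $P$. It therefore suffices to treat $N$-truncated $P$.

Such a $P$ is a filtered union of $\pi$-finite $U$-spaces, obtained by selecting finitely many components of its fixed point spaces. Any model over $P$ factors through one of these. As $Z$ is finite, Theorem~\ref{thm:approx} shows that every $x \in F(P)$ has the form $\phi_* y$ for some model $(\cG, \phi)$. We must put
\begin{align*}
	\theta (x) = h(\phi) \theta (y).
\end{align*}
Suppose that $x = \phi_{1*} y_1 = \phi_{2*} y_2$. Applying Theorem~\ref{thm:approx} to the model $\cG_1 \amalg \cG_2$, we find an enlargement in which $y_1$ and $y_2$ become equal. Naturality for coverings then shows that the two values of $\theta (x)$ agree. The formula is visibly natural in $P$, and taking $\phi = 1$ shows that it extends the given operation.
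\end{proof}

Call a map $\susp B\cG \to \susp B\cH$ \emph{effective} if it has the form $g_* f^!$, with $f$ a covering and $g$ any functor over $U$. Sums, composites and matrices of effective maps are effective. By Lemma~\ref{lem:extend}, operations are natural for all effective maps.

\begin{lem}\label{lem:diff}
Operations are natural for differences of effective maps.
\end{lem}
\begin{proof}
Let $f = f_1 - f_2 : \susp B\cG \to \susp B\cH$ be such a difference, and let $x \in F(B\cG)$. The two endomorphisms
\begin{align*}
	a = \begin{pmatrix} 1 & 0 \\ f_1 & 0 \end{pmatrix}, \qquad
	b = \begin{pmatrix} 1 & 0 \\ f_2 & 1 \end{pmatrix}
\end{align*}
of $\susp B(\cG \amalg \cH)$ are effective, and they agree on $(x, fx)$. Hence $h(a) w = h(b) w$, where $w = \theta (x, fx)$. Let $c = (-f_2 \;\; 1)$. Then $ca = f \circ pr_1$ and $cb = pr_2$, so applying $h(c)$ gives
\begin{align*}
	h(f) h(pr_1) w = h(pr_2) w.
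\end{align*}
The projections are effective, so this says that $h(f) \theta (x) = \theta (fx)$.
\end{proof}

The spectrum $\susp B\cG$ is tame and of finite type, by the tom Dieck splitting. So $\theta$ is defined on its infinite loop space.

\begin{lem}\label{lem:counit}
Let $Q = \Omega^{\infty} \susp B\cG$. Operations are natural for the counit $\epsilon : \susp Q \to \susp B\cG$.
\end{lem}
\begin{proof}
Let $\cS_m$ be the groupoid over $U$ whose fibers are the homotopy orbits $(\cG_u^m)_{h\Sigma_m}$, and put $M = \coprod_m B\cS_m$. This is the free equivariant $E_{\infty}$-space on $B\cG$, and $M^H$ classifies finite $H$-sets over $B\cG$. The tautological $m$-fold covering of $\cS_m$ maps to $\cG$, and so defines an effective map $\susp B\cS_m \to \susp B\cG$. The adjoints of these form a map $\gamma : M \to Q$. By the equivariant Barratt--Priddy--Quillen theorem (Section 6 of~\cite{GM}), $\gamma$ is a group completion on all fixed points. That is, $H_* (Q^H)$ is obtained from $H_* (M^H)$ by inverting $\pi_0 (M^H)$.

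Over a component $BG$ of $U$, let $a \in M^G$ be the sum of one map $G/L \to B\cG$ from each homotopy class, for each $L \subseteq G$. Every generator of $\pi_0 (M^H)$ is a summand of the restriction of $a$. Hence the maps $\gamma - k \gamma (a)$, for $k \geq 0$, induce a homology isomorphism on all fixed points from the telescope of
\begin{align*}
	M \xrightarrow{+a} M \xrightarrow{+a} \cdots
\end{align*}
to $Q$. It follows that every $y \in F(Q)$ has the form $\phi_* w$. Here $w \in F(B\cH)$ for a finite union $\cH$ of the $\cS_m$, and $\phi$ is the restriction to $B\cH$ of some $\gamma - k \gamma (a)$. The adjoint $\epsilon \phi_*$ of $\phi$ is a difference of effective maps. Lemmas~\ref{lem:diff} and~\ref{lem:extend} now give
\begin{align*}
	\theta (\epsilon y) = h(\epsilon \phi_*) \theta (w) = h(\epsilon) \theta (y). & \qedhere
\end{align*}
\end{proof}

We need one fact about completion. Write $E/n!$ for $E \wedge S/n!$; these spectra form a tower under $E$.

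\begin{lem}\label{lem:complete}
Let $\Lambda = \Zh$, and let $E$ be $Z$ or $\susp B\cG$. Then the map $h(E) \to \lim_n h(E/n!)$ is an isomorphism.
\end{lem}
\begin{proof}
The spectrum $W = Y \wedge p_{\otimes} E$ has finite type, and $Y \wedge p_{\otimes} (E/n!)$ is $W \wedge T_n$, where $T_n = p_{\otimes} (S/n!)$. Each $T_n$ is finite and connective. We have $\Phi^H T_n \simeq (S/n!)^{\wedge t}$, where $t \geq 1$ is the number of $H$-orbits in the fiber of $p$. In particular $W \wedge T_n$ has finite homotopy groups.

Smashing with a spectrum of finite type commutes with homotopy limits of uniformly bounded below towers, and hence so does $\Phi^H$. For each $k \geq 1$, the tower $(S/n!)^{\wedge t} \wedge S/k$ is pro-isomorphic to $S/k$. Checking on geometric fixed points, we conclude that $S \to \holim_n T_n$ is an equivalence modulo every $k$. So is $W \to \holim_n (W \wedge T_n)$, which is therefore the profinite completion of $W$. The result follows on taking $\pi_0$, since the $\lim^1$ term vanishes.
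\end{proof}

\begin{thm}\label{thm:operations}
Every operation is $\theta^u$ for a unique $u \in h(Z)$.
\end{thm}
\begin{proof}
Choose a section $s$ of $\epsilon_Z : \susp \Omega^{\infty} Z \to Z$, and let $\theta$ be an operation. For a tame $U$-spectrum $E$ and a map $x : Z \to E$, put
\begin{align*}
	\tilde{x} = (\susp \Omega^{\infty} x) \circ s \in F(\Omega^{\infty} E), \qquad
	\theta_E (x) = h(\epsilon_E) \theta (\tilde{x}) \in h(E).
\end{align*}
By Lemma~\ref{lem:extend} and the naturality of $\epsilon$, the functions $\theta_E$ are natural for all maps of tame spectra. Also $\epsilon_E \tilde{x} = x$. Hence Lemma~\ref{lem:counit} shows that $\theta_E = \theta$ when $E = \susp B\cG$. If $\theta = \theta^u$, then the uniqueness in Lemma~\ref{lem:extend} gives $\theta (\tilde{x}) = h(\tilde{x}) u$, and so
\begin{align}\label{eq:recover}
	\theta^u_E (x) = h(x) u \quad \text{for all tame $E$.}
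\end{align}

Suppose first that $Z$ is tame, and put $u = \theta_Z (1)$. Then $\theta = \theta^u$ by naturality, and~\eqref{eq:recover} shows that no other choice is possible.

Otherwise $\Lambda = \Zh$. The spectra $Z/n!$ are tame. Let $q_n : Z \to Z/n!$ be the reduction. The elements $u_n = \theta_{Z/n!} (q_n)$ are compatible, so by Lemma~\ref{lem:complete} they define an element $u \in h(Z)$. Let $E = \susp B\cG$ and $x : Z \to E$. By naturality, both $\theta (x)$ and $h(x) u$ have image $h(x/n!) u_n$ in $h(E/n!)$. Another application of Lemma~\ref{lem:complete} gives $\theta (x) = h(x) u$. Finally,~\eqref{eq:recover} shows that any element representing $\theta$ has image $u_n$ in $h(Z/n!)$ for all $n$, so $u$ is unique.
\end{proof}

\section{Maps of Spectra and Maps of Mackey Functors}\label{sec:main}

In this section we prove the main theorem and record its principal special cases.

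\begin{thm}\label{thm:main}
Let $p : U \to V$ be a covering of finite groupoids. Let $X$ be a finite $U$-spectrum whose dual is spacelike, and let $Y$ be a $V$-spectrum of finite type. Then
\begin{align*}
	\Gamma : [p_{\otimes} X, Y]^V \otimes \Lambda \to \Hom (p_{\star} \upi_0 X, \upi_0 Y \otimes \Lambda)
\end{align*}
is an isomorphism for $\Lambda = \Zh$. If $DX$ is tame, it is also an isomorphism for $\Lambda = \ZZ$.
\end{thm}
\begin{proof}
Both sides are products over the components of $V$, so we may assume that $V$ is connected. If $U$ is empty, both sides are $\upi_0 Y (V) \otimes \Lambda$. Otherwise we use the notation of Section~\ref{sec:operations}, with $Z = DX$. Since $p_{\otimes}$ is symmetric monoidal, it preserves duals, and we have
\begin{align*}
	X[\cG] = F(B\cG), \quad Y[p_{\star} \cG] \otimes \Lambda = h(B\cG), \quad [p_{\otimes} X, Y]^V \otimes \Lambda = h(Z).
\end{align*}
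Proposition~\ref{prop:free} assigns to each $p$-map $\Theta$ a family of functions $\theta$. This is an operation, by Lemma~\ref{lem:j} and the injectivity of $j$. The assignment $\Theta \mapsto \theta$ is injective by the last statement of Lemma~\ref{lem:split}. For $\Theta = \Gamma (u)$, Lemma~\ref{lem:j} gives
\begin{align*}
	\Theta (jx) = j ((u \wedge 1) \circ p_{\otimes} x) = j (h(x) u),
\end{align*}
so the associated operation is $\theta^u$. Thus $\Gamma$, followed by an injection, is the bijection of Theorem~\ref{thm:operations}. Hence $\Gamma$ is a bijection.
\end{proof}

When $p$ is an identity, a $p$-map is just a homomorphism of global Mackey functors.

\begin{cor}\label{cor:embed}
Let $X$ be a finite $G$-spectrum. There is an $n_0$ such that, for all $n \geq n_0$ and all $G$-spectra $Y$ of finite type, $\upi_{n\rho}$ induces an isomorphism
\begin{align*}
	[X, Y]^G \otimes \Zh \xrightarrow{\cong} \Hom (\upi_{n\rho} X, \upi_{n\rho} Y).
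\end{align*}
\end{cor}
\begin{proof}
For large $n$, the spectrum $S^{n\rho} \wedge DX$ is a retract of $\Sigma^{\infty} \Sigma A$ for a finite based $G$-complex $A$. Apply Theorem~\ref{thm:main} to $S^{-n\rho} \wedge X$ and $S^{-n\rho} \wedge Y$. The cells of $\Sigma^{\infty} \Sigma A$ have positive dimension, so the values of $\upi_{n\rho} X$ are finite. Hence any homomorphism to $\upi_{n\rho} Y \otimes \Zh$ takes values in the torsion subfunctor, which is also the torsion subfunctor of $\upi_{n\rho} Y$.
\end{proof}

For example, when $G$ is trivial the same argument gives
\begin{align*}
	\Hom (\upi_m S, \upi_n S) \cong \pi_{n-m} S \otimes \Zh \qquad (m \geq 1).
\end{align*}

\begin{cor}\label{cor:classify}
Let $X$ and $Y$ be finite $G$-spectra, let $n$ satisfy Corollary~\ref{cor:embed} for both, and let $\ell$ be a prime. Then $X_{(\ell)} \simeq Y_{(\ell)}$ if and only if $(\upi_{n\rho} X)_{(\ell)} \cong (\upi_{n\rho} Y)_{(\ell)}$.
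\end{cor}
\begin{proof}
An isomorphism of Mackey functors gives mutually inverse elements of $[X,Y]^G \otimes \ZZ_{\ell}$ and $[Y,X]^G \otimes \ZZ_{\ell}$. Choose maps $f$ and $g$ which are congruent to them modulo $\ell$. Then $gf$ and $fg$ are congruent to identities modulo $\ell$. The endomorphism rings are finitely generated abelian groups, so $gf$ and $fg$ become invertible on localizing at $\ell$. The converse is clear.
\end{proof}

Next we write $N_H^G$ for $p_{\star}$ when $p$ is $BH \to BG$. For a global Mackey functor $\uM$ over $BG$, we define $Sym_n \uM$ by the presentation in Section 2 of~\cite{USym}, again with groupoids in place of $G$-sets. Thus a homomorphism $Sym_n \uM \to \uN$ is a family of functions $\uM (E) \to \uN (W)$, one for each covering $E \to W$ of degree $n$ over $BG$, which commutes with pullbacks and satisfies the distributive law. Such coverings are classified by functors $W \to B(G \times \Sigma_n)$. So this is the same as a $p$-map, between the pullbacks of $\uM$ and $\uN$, for
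\begin{align*}
	p : B(G \times \Sigma_{n-1}) \to B(G \times \Sigma_n).
\end{align*}
In this case $p_{\otimes}$ of the inflation of $X$ is $X^{\wedge n}$. Theorem~\ref{thm:main} now gives the following.

\begin{cor}\label{cor:normsym}
Let $Y$ be a $G$-spectrum of finite type. Let $X$ be a finite $H$-spectrum, respectively $G$-spectrum, with spacelike dual. There are isomorphisms
\begin{align*}
	[N_H^G X, Y]^G \otimes \Zh &\cong \Hom (N_H^G \upi_0 X, \upi_0 Y \otimes \Zh), \\
	[X^{\wedge n}, Y]^{G \times \Sigma_n} \otimes \Zh &\cong \Hom (Sym_n \upi_0 X, \upi_0 Y \otimes \Zh),
\end{align*}
where in the second line $n \geq 1$ and $Y$ is inflated to $G \times \Sigma_n$.
\end{cor}

\emph{Remark:} The map $p_{\star} \upi_0 X \to \upi_0 (p_{\otimes} X)$ is not an isomorphism in general, so the multiplicative statements do not reduce to the linear one in that way. For instance, let $p$ be the fold map of two points and let $X = (S^{-3}, S^{-3})$. At the trivial group the source is $\pi_3 S \otimes \pi_3 S = \ZZ/24$, while the target is $\pi_6 S = \ZZ/2$.

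\emph{Remark:} Some hypothesis on $X$ is needed, since $\upi_0 S^1 = 0$. Note also that Corollary~\ref{cor:embed} uses all finite groups even when $G$ is trivial, and so it does not decide Freyd's conjecture.

\section{Tambara Functors and Multiplicative Spectra}\label{sec:tambara}

In this section we identify Tambara functor structures with structures on spectra. We begin with the axioms of~\cite{Tambara}, stated for groupoids. Over the trivial group they describe the finite group version of the global power functors of~\cite{Sch}.

\begin{definition}
A \emph{Tambara structure} on a global Mackey functor $\uM$ over $BG$ consists of functions $n_p : \uM (U) \to \uM (V)$, for all coverings $p : U \to V$ over $BG$, such that
\begin{enumerate}[(i)]
\item $n_1 = 1$ and $n_{qp} = n_q n_p$,
\item the $n_p$ commute with restrictions in all pullback squares, and
\item the distributive law holds for all exponential diagrams.
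\end{enumerate}
\end{definition}

Before giving the topological counterpart we must extend norms to completions. Suppose that the fibers of $p$ have at most $d$ elements. The distributive law for a fold map expresses $n_W (x_1 + \cdots + x_r)$ as a sum of terms, each depending on at most $d$ of the $x_i$. So the components of a $p$-map are polynomial functions of degree at most $d$. By Newton's interpolation formula, any such function $f$ satisfies
\begin{align*}
	f(x + k \, d! \, y) \equiv f(x) \pmod{k}.
\end{align*}
Hence, for finite $X$ and $Y$, each $p$-map from $\upi_0 X$ to $\upi_0 Y \otimes \Zh$ extends uniquely to a $p$-map on $\upi_0 X \otimes \Zh$. The effect of $p_{\otimes}$ on $[X, X']^U$ is a component of the canonical $p$-map for $DX \wedge X'$, so it too extends continuously. Thus the functors $\alpha^*$ and $p_{\otimes}$, and the relations between them, extend to the categories of finite spectra with their morphism groups tensored with $\Lambda$.

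For a $G$-spectrum $X$ we write $X_U$ for its pullback along $U \to BG$.

\begin{definition}
A \emph{$\Lambda$-multiplicative structure} on a finite $G$-spectrum $X$ consists of elements
\begin{align*}
	\mu_p \in [p_{\otimes} X_U, X_V]^V \otimes \Lambda,
\end{align*}
for all coverings $p : U \to V$ over $BG$, such that
\begin{enumerate}[(i)]
\item $\mu_1 = 1$ and $\mu_{qp} = \mu_q \circ q_{\otimes} \mu_p$, and
\item $\beta^* \mu_p = \mu_{p'}$ whenever $p'$ is a pullback of $p$ along $\beta$.
\end{enumerate}
An element $f \in [X, X']^G \otimes \Lambda$ is \emph{multiplicative} if $f_V \circ \mu_p = \mu'_p \circ p_{\otimes} f_U$ for all $p$.
\end{definition}

This is the analogue for spectra of the multiplicative Mackey functors of~\cite{USym}. It is a structure up to homotopy, of the same kind as the $G_{\infty}$-ring structures of~\cite{Stahl}. It determines a Tambara structure on $\upi_0 X \otimes \Lambda$ by the formula
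\begin{align}\label{eq:normfrommu}
	n_p (x) = \mu_p \circ p_{\otimes} x.
\end{align}

\begin{thm}\label{thm:tambara}
Let $X$ and $X'$ be finite $G$-spectra with spacelike duals. Let $\Lambda = \Zh$; if the duals are tame we also allow $\Lambda = \ZZ$.
\begin{enumerate}[(i)]
\item Every Tambara structure on $\upi_0 X \otimes \Lambda$ comes from a unique $\Lambda$-multiplicative structure on $X$.
\item Given such structures on $X$ and $X'$, every map of Tambara functors $\upi_0 X \otimes \Lambda \to \upi_0 X' \otimes \Lambda$ comes from a unique multiplicative element of $[X, X']^G \otimes \Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Pullback preserves finite spacelike spectra. It also preserves their tameness, which says that the geometric fixed points have no rational homology in positive degrees. So Theorem~\ref{thm:main} applies to every $X_U$.

Suppose we are given a Tambara structure. For each $p$, the norms $n_{p_W}$ form a $p$-map from $\upi_0 X_U \otimes \Lambda$ to $\upi_0 X_V \otimes \Lambda$. By Theorem~\ref{thm:main} there is a unique $\mu_p$ such that
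\begin{align*}
	n_{p_W} (x) = \beta^* \mu_p \circ (p_W)_{\otimes} x
\end{align*}
for all $\beta : W \to V$ and all $x$. Clearly $\mu_1 = 1$. The elements $\beta^* \mu_p$ and $\mu_{p_W}$ induce the same $p_W$-map, so they are equal. The element $\mu_q \circ q_{\otimes} \mu_p$ induces the composite of the two norms after every base change. It therefore induces the same $qp$-map as $\mu_{qp}$, and so equals $\mu_{qp}$. Thus the $\mu_p$ form a multiplicative structure. Any multiplicative structure satisfying~\eqref{eq:normfrommu} also satisfies the displayed formula, so this one is unique.

For (ii), Theorem~\ref{thm:main} shows that the underlying map of Mackey functors comes from a unique $f$. To say that it commutes with norms is to say that $f_V \circ \mu_p$ and $\mu'_p \circ p_{\otimes} f_U$ induce the same $p$-map for each $p$. By the injectivity of $\Gamma$, this holds exactly when $f$ is multiplicative.
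\end{proof}

The basic example is $X = D \susp A$ for a finite $G$-complex $A$, with $\mu_p$ dual to an indexed diagonal. Its Tambara functor is the degree zero equivariant stable cohomotopy $\upi^0 (A)$. We close by showing that its norms carry unstable information. Let $G$ be trivial. For based $A$ we have $\susp A \simeq S \vee \Sigma^{\infty} A$, so a stable map $f : \Sigma^{\infty} A \to \Sigma^{\infty} A'$ induces a map $(1 \vee f)^* : \upi^0 (A') \to \upi^0 (A)$ of Mackey functors.

\begin{cor}\label{cor:metastable}
Let $r \geq 1$. Let $A$ and $A'$ be finite connected based complexes, with $A'$ $r$-connected and $\dim A \leq 3r + 1$. A stable map $f$ induces a map of Tambara functors if and only if it comes from a map of spaces. Moreover, two $r$-connected, rationally acyclic finite complexes of dimension at most $3r + 1$ are homotopy equivalent if and only if their Tambara functors $\upi^0$ are isomorphic.
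\end{cor}
\begin{proof}
Maps of spaces commute with diagonals, and hence with norms. Conversely, suppose that $(1 \vee f)^*$ commutes with norms. Apply Theorem~\ref{thm:tambara} with $\Lambda = \Zh$, and consider the covering $\ast \to B\Sigma_2$. Since finitely generated abelian groups inject into their completions, $1 \vee f$ commutes with the $\Sigma_2$-equivariant diagonals. Passing to reduced summands, we obtain
\begin{align*}
	(f \wedge f) \circ \Delta_A - \Delta_{A'} \circ f = 0 \in [\Sigma^{\infty} A, \Sigma^{\infty} (A' \wedge A')]^{\Sigma_2}.
\end{align*}
The left side is the geometric Hopf invariant of~\cite{CR}. In the given range it vanishes exactly when $f$ comes from a map of spaces (Corollary C of~\cite{Klein}).

For rationally acyclic complexes we may take $\Lambda = \ZZ$. An isomorphism of Tambara functors then comes from an equivalence $\susp A \simeq \susp A'$. Compatibility with the norm along $\emptyset \to \ast$ says that this equivalence commutes with the projections to $S$. As $A'$ is connected, it has the form $1 \vee f$. By the first part $f$ comes from a map of spaces, which is a homology equivalence of simply connected complexes.
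\end{proof}

\emph{Remark:} A generator of $\pi_3 S = \ZZ/24$ gives a map of Mackey functors $\upi^0 (S^3) \to \upi^0 (S^6)$. It preserves products, because the reduced diagonals of spheres are null. Since $\pi_6 (S^3) = \ZZ/12$ injects into $\pi_3 S$, the map given by a generator does not preserve norms, while the map given by twice a generator does.

\end{document}
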